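\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}

\newcommand{\Real}{\mathbb{R}}
\newcommand{\Wholes}{\mathbb{Z}}
\newcommand{\dbc}{d_{\mathrm{bc}}}
\newcommand{\Obc}{\Omega_{\mathrm{bc}}}
\newcommand{\Tlow}{\mathcal{T}_{\mathrm{low}}}
\newcommand{\Tup}{\mathcal{T}_{\mathrm{up}}}
\newcommand{\clow}{c_{\mathrm{low}}}
\newcommand{\cupp}{c_{\mathrm{up}}}
\newcommand{\ubot}{u_{\mathrm{bot}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\title{\sc A short proof that bichromatic Nagumo fronts travel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Hupkes, Morelli and Stehl\'{\i}k
on pinning and propagation of bichromatic fronts in the lattice Nagumo equation.
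The 2-periodic equilibria are governed by a single cubic equation,
which yields a closed formula for the region where the fronts exist.
On the boundary of this region, one elementary estimate verifies the propagation criterion
for all $\frac12\le a<1$.
This replaces the bifurcation analysis at the cusp and the corners
and covers a range that had only been checked numerically.
A sliding argument takes the place of Fredholm theory.
\end{abstract}

\section{Introduction}

The subject of this note is the lattice differential equation (LDE)
\begin{equation}\label{eq:lde}
\dot x_j=d\,[x_{j-1}-2x_j+x_{j+1}]+g(x_j;a),\qquad j\in\Wholes,
\end{equation}
with $g(u;a)=u(1-u)(u-a)$, $0<a<1$ and $d>0$.
For small $d$ it has a stable equilibrium of period two.
A front that joins this pattern to one of the constant states $0$ and $1$ is called bichromatic.
The general theory of Chen, Guo and Wu \cite{CGW} provides such fronts,
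but leaves open whether they move.

\paragraph{Earlier work}
Hupkes, Morelli and Stehl\'{\i}k addressed this question in their main result \cite[Thm.~2.3]{HMS}.
They showed that the fronts are pinned below explicit parabolas in the $(a,d)$-plane,
and that they travel near those points on the upper boundary $d=\dbc(a)$ of the existence region
where a scalar quantity $\Gamma(a)$ is positive.
Most of their proof is devoted to the curve $\dbc$, which they describe implicitly.
It involves a global study of tangencies between curves, a saddle-node normal form near $a=0$
and a cusp normal form near $a=\frac12$.
The inequality $\Gamma(a)>0$ is then obtained at $a=\frac12$ and for $a$ close to $1$ by separate computations,
and is checked numerically in between.
Longer periods were considered afterwards in \cite{HMSS,Sv}.
We are not aware of another proof of the theorem.

\paragraph{Explicit equilibria}
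A 2-periodic equilibrium is a 2-cycle of the cubic map $f(u)=u-g(u;a)/(2d)$,
and the midpoint of such a cycle solves a cubic equation.
Counting equilibria therefore amounts to computing a discriminant,
and the stable equilibrium corresponds to the middle root.
Such computations are familiar in the iteration theory of cubics.
Indeed, after an affine change of variables the curve $d=\dbc(a)$ becomes part of
Milnor's curve $\mathrm{Per}_2(1)$ of maps with a 2-cycle of multiplier one \cite{Mil}.

\paragraph{Pinning and propagation}
On this curve, the Taylor coefficients of $f$ at both points of the cycle
are simple expressions in two positive numbers $A$ and $B$.
The condition $a\ge\frac12$ turns into $B\le A$, and $\Gamma(a)>0$ follows in a few lines.
This estimate is the main new step.

The quantity $\Gamma$ and the idea of inspecting the jump of a standing front are due to \cite{HMS};
Lemma~\ref{lem:jump} is a condensed form of their reflection argument.
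The pinning bound follows Keener \cite{Kee}, as it does in \cite{HMS}.
Monotonicity in $a$, derived in \cite{HMS} from the adjoint of the linearized wave equation,
is obtained here by the standard device of sliding a front onto a stationary sub-solution;
see \cite{HSSY} for a recent use of such sub-solutions.
The only result that we import is the existence theorem of \cite{CGW},
which is needed to define the wavespeed.

\section{Main Results}\label{sec:mr}

We look for solutions to \eqref{eq:lde} with $x_j(t)=\Phi_u(j-ct)$ for even $j$
and $x_j(t)=\Phi_v(j-ct)$ for odd $j$. In terms of
\begin{equation}
f(u)=u-\frac{g(u;a)}{2d},
\end{equation}
the profile $\Phi=(\Phi_u,\Phi_v)$ has to solve
\begin{equation}\label{eq:wave}
\begin{aligned}
-c\Phi_u'(\xi)&=d\big[\Phi_v(\xi-1)+\Phi_v(\xi+1)-2f\big(\Phi_u(\xi)\big)\big],\\
-c\Phi_v'(\xi)&=d\big[\Phi_u(\xi-1)+\Phi_u(\xi+1)-2f\big(\Phi_v(\xi)\big)\big].
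\end{aligned}
\end{equation}
The constant solutions are the roots of
\begin{equation}
G(u,v)=\big(2d(v-u)+g(u;a),\;2d(u-v)+g(v;a)\big),
\end{equation}
that is, the pairs with $f(u)=v$ and $f(v)=u$.
We call a root stable if the symmetric matrix $DG$ has two negative eigenvalues there.

For $0\le a\le 1$ we define
\begin{equation}\label{eq:dbc}
\dbc(a)=\frac{3+w-w^{1/3}(9-w)^{2/3}}{72},\qquad w=(1-2a)^2,
\end{equation}
together with the sets
\begin{equation}
\Obc=\{0<a<1,\ 0<d<\dbc(a)\},\qquad
\Obc^*=\{0<a<1,\ 0<d\le\dbc(a)\}.
\end{equation}
The first result contains \cite[Prop.~2.1]{HMS}.
It identifies $\dbc$ with the curve of the same name in that paper,
and $(U,V)$ with the pair denoted there by $(\overline u_{\mathrm{bc}},\overline v_{\mathrm{bc}})$.

\begin{prop}[{see \S\ref{sec:eq}}]\label{prp:eq}
The following statements hold.
\begin{itemize}
\item[(i)] We have $\dbc(1-a)=\dbc(a)$, and $\dbc$ increases strictly from $0$ to $\frac1{24}$ on $[0,\frac12]$.
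\item[(ii)] Let $0<a<1$. Then $G$ has exactly nine real roots if $0\le d<\dbc(a)$ and fewer if $d\ge\dbc(a)$.
All of them lie in $[0,1]^2$.
\item[(iii)] For $(a,d)\in\Obc$, exactly one root $(U,V)$ with $U<V$ is stable.
Apart from $(U,V)$ and $(V,U)$, every root with $u\ne v$ has $\det DG<0$.
\item[(iv)] The pair $(U,V)$ is $C^\infty$-smooth on $\Obc$, with $\partial_aU<0$ and $\partial_aV<0$,
and extends continuously to $\Obc^*$.
\item[(v)] On $\Obc^*$ we have $0<U<a<V<1$ and $U<\gamma_-<\gamma_+<V$, where
\begin{equation}\label{eq:gammapm}
\gamma_\pm=\tfrac13\Big[a+1\pm\sqrt{a^2-a+1-6d}\,\Big]
\end{equation}
are the critical points of $f$.
\end{itemize}
\end{prop}

A \emph{lower front} is a non-decreasing solution to \eqref{eq:wave}
with $\Phi(-\infty)=(0,0)$ and $\Phi(+\infty)=(U,V)$.
An \emph{upper front} is a non-decreasing solution
with $\Phi(-\infty)=(U,V)$ and $\Phi(+\infty)=(1,1)$.

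\begin{prop}[{see \S\ref{sec:ex}}]\label{prp:ex}
For each $(a,d)\in\Obc$, lower and upper fronts exist and have unique speeds $\clow(a,d)$ and $\cupp(a,d)$.
These satisfy
\begin{equation}\label{eq:sym}
\clow(a,d)=-\cupp(1-a,d)\ge0.
\end{equation}
A front with non-zero speed is $C^1$-smooth and has $\Phi'>(0,0)$.
\end{prop}

The continuous and smooth dependence on $(a,d)$ recorded in \cite[Thm.~2.2]{HMS}
is taken there from the general theory in \cite{CGW,HVV}.
We neither use nor reprove it.
Our concern is the location of the sets
\begin{equation}
\Tlow=\{(a,d)\in\Obc:\clow>0\},\qquad \Tup=\{(a,d)\in\Obc:\cupp<0\}.
\end{equation}

To state the propagation criterion, fix $0<a<1$ and evaluate $f$, $U$, $V$ and $\gamma_\pm$ at $d=\dbc(a)$.
Let $\alpha$ be the inverse of the restriction of $f$ to $[0,\gamma_-]$ and put\footnote{The
definition of $\Gamma$ in \S2 of the arXiv version of \cite{HMS} has $g'(\gamma_+;a)$ in place of $g(\gamma_+;a)$.
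This is a misprint: it would make $\Gamma$ negative for all $a$,
and the proof in that paper uses \eqref{eq:Gamma}.}
\begin{equation}\label{eq:Gamma}
\Gamma(a)=2f(\gamma_+)-U-\ubot,\qquad
\ubot=\max\{u\in[0,U]:2f(u)-V=\alpha(u)\}.
\end{equation}
The following is \cite[Thm.~2.3]{HMS}, with item (v) strengthened:
the original asserts $\Gamma(a)>0$ only for $a$ close to $1$.

\begin{thm}[{see \S\ref{sec:ver}}]\label{thm:main}
The following statements hold.
\begin{itemize}
\item[(i)] We have $d>\frac18(1-a)^2$ on $\Tlow$ and $d>\frac18a^2$ on $\Tup$.
\item[(ii)] Let $(a,d)$ and $(\tilde a,d)$ be points of $\Obc$ with $a\le\tilde a$.
Then $(a,d)\in\Tlow$ implies $(\tilde a,d)\in\Tlow$, and $(\tilde a,d)\in\Tup$ implies $(a,d)\in\Tup$.
\item[(iii)] All points of $\Obc$ sufficiently close to $(\frac12,\frac1{24})$ belong to $\Tlow\cap\Tup$.
\item[(iv)] The number $\Gamma(a)$ is well-defined for $0<a<1$.
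If $\Gamma(a_*)>0$, then all points of $\Obc$ sufficiently close to $\big(a_*,\dbc(a_*)\big)$ belong to $\Tlow$.
\item[(v)] We have $\Gamma(a)>0$ for all $\frac12\le a<1$.
In particular, $(1,0)\in\overline{\Tlow}$ and $(0,0)\in\overline{\Tup}$.
\end{itemize}
\end{thm}

The stronger form of (v) confirms a property that was suggested in \cite{HMS} on numerical grounds.

\begin{cor}[{see \S\ref{sec:ver}}]\label{cor:conn}
The sets $\Tlow$ and $\Tup$ are connected.
\end{cor}

\section{Bichromatic stationary solutions}\label{sec:eq}

We centre the nonlinearity at its inflection point $m=\frac13(1+a)$.
With $w$ as in \eqref{eq:dbc}, this gives
\begin{equation}\label{eq:centre}
g(m+z;a)=q+pz-z^3,\qquad p=\frac{3+w}{12},\qquad q=\frac{(1-2a)(9-w)}{108}.
\end{equation}
The roots of $G$ with $u=v$ are $(0,0)$, $(a,a)$ and $(1,1)$.
The others come in pairs $(u,v)$, $(v,u)$, so we assume $u<v$ and write
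\begin{equation}\label{eq:coord}
u=m+\tfrac12\sigma-r,\qquad v=m+\tfrac12\sigma+r,\qquad r>0.
\end{equation}
We also use the notation
\begin{equation}\label{eq:AB}
P(\sigma)=\sigma^3-(p-6d)\sigma+q,\qquad A=r-\tfrac32\sigma,\qquad B=r+\tfrac32\sigma .
\end{equation}

\begin{lem}\label{lem:cubic}
Let $d>0$. The pair \eqref{eq:coord} is a root of $G$ if and only if
\begin{equation}\label{eq:red}
P(\sigma)=0,\qquad r^2=p-4d-\tfrac34\sigma^2 .
\end{equation}
In this case we have $A+B=v-u$, together with
\begin{equation}\label{eq:ids}
AB=2d-P'(\sigma),\qquad 2df'(u)=A^2-P'(\sigma),\qquad 2df'(v)=B^2-P'(\sigma)
\end{equation}
and
\begin{equation}\label{eq:det}
\det DG(u,v)=-(v-u)^2P'(\sigma).
\end{equation}
\end{lem}
\begin{proof}
By \eqref{eq:centre}, the components of $G$ satisfy
\[
G_2-G_1=2r\big(p-4d-\tfrac34\sigma^2-r^2\big),\qquad
G_1+G_2=2q+p\sigma-\tfrac14\sigma^3-3\sigma r^2 .
\]
The first expression vanishes precisely when $r^2$ is given by \eqref{eq:red},
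and the second then equals $2P(\sigma)$.
Using this value of $r^2$, we find $AB=p-4d-3\sigma^2=2d-P'(\sigma)$ and
\[
2df'(u)=2d-p+3\big(\tfrac12\sigma-r\big)^2=2r^2-3\sigma r-2d=(A+B)A-2d=A^2-P'(\sigma).
\]
The computation for $v$ is the same, with $A$ and $B$ interchanged. Finally, we have
\begin{equation}\label{eq:DG}
DG(u,v)=\begin{pmatrix}-2df'(u)&2d\\2d&-2df'(v)\end{pmatrix},
\end{equation}
whose determinant is $(A^2-P')(B^2-P')-(AB+P')^2=-(A+B)^2P'$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prp:eq}]
(i) The numerator in \eqref{eq:dbc} has second derivative $18w^{-5/3}(9-w)^{-4/3}>0$ with respect to $w\in(0,1]$,
and it vanishes together with its first derivative at $w=1$.
It therefore decreases strictly from $3$ to $0$ on $[0,1]$.

(ii) For $d=0$ the set of roots is $\{0,a,1\}^2$, so let $d>0$.
A root with $u<v$ has $g(u;a)<0<g(v;a)$.
This means that $u\in(0,a)\cup(1,\infty)$ and $v\in(-\infty,0)\cup(a,1)$, and hence
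\begin{equation}\label{eq:order}
0<u<a<v<1 .
\end{equation}
By \eqref{eq:centre} we have $6\dbc(a)=p-3|q/2|^{2/3}$.
The discriminant $4(p-6d)^3-27q^2$ of $P$ thus has the sign of $\dbc(a)-d$.
For $d\ge\dbc(a)$ there are at most two distinct real zeros of $P$, and so at most seven roots of $G$.

For $d\le\dbc(a)$ the zeros $\sigma_1\le\sigma_2\le\sigma_3$ of $P$ are real.
Their sum is zero, so that
\[
\tfrac32\sigma_i^2\le\sigma_1^2+\sigma_2^2+\sigma_3^2=2(p-6d).
\]
Each zero therefore gives $r^2\ge2d>0$ in \eqref{eq:red}.
For $d<\dbc(a)$ the zeros are distinct and we obtain $3+2\cdot3=9$ roots.

(iii) For $(a,d)\in\Obc^*$, let $(U,V)$ be the root that belongs to the middle zero $\sigma_2$.
Since $P'(\sigma_2)\le0$, the identities \eqref{eq:ids} show that $AB>0$ and
\begin{equation}\label{eq:slopes}
f'(U)>0,\qquad f'(V)>0 .
\end{equation}
On $\Obc$ we have $P'(\sigma_2)<0$, so $DG(U,V)$ has positive determinant and negative trace.
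At the two outer zeros we have $P'>0$ and hence $\det DG<0$.

(iv) The middle zero is continuous on $\Obc^*$. On $\Obc$ it is simple and therefore smooth.
Since $r>0$, the same holds for $(U,V)$.
Differentiating $G(U,V)=0$ gives
\[
DG(U,V)\begin{pmatrix}\partial_aU\\ \partial_aV\end{pmatrix}
=\begin{pmatrix}U(1-U)\\V(1-V)\end{pmatrix}.
\]
By \eqref{eq:DG}, \eqref{eq:slopes} and $\det DG>0$, all entries of $DG(U,V)^{-1}$ are negative.

(v) The first chain of inequalities is \eqref{eq:order}.
Since $f(U)=V>U=f(V)$, the quadratic $f'$ is negative somewhere in $(U,V)$.
By \eqref{eq:slopes} it has two distinct zeros in this interval, and these are given by \eqref{eq:gammapm}.
\end{proof}

\section{Travelling waves}\label{sec:twv}

Throughout this section we use that $f$ is strictly increasing on $(-\infty,\gamma_-]$ and on $[\gamma_+,\infty)$,
and strictly decreasing in between.

\subsection{Existence of waves}\label{sec:ex}

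We quote the main results of \cite{CGW}, specialized to \eqref{eq:lde} and period two.

\begin{thm}[{Chen, Guo and Wu \cite{CGW}}]\label{thm:cgw}
Let $d>0$. Suppose that $(0,0)$ and $(U,V)>(0,0)$ are stable roots of $G$,
and that $DG$ has a positive eigenvalue at every other root in $[0,U]\times[0,V]$.
Then there is a unique $c\in\Real$ for which \eqref{eq:wave} has a non-decreasing solution
with limits $(0,0)$ at $-\infty$ and $(U,V)$ at $+\infty$.
If $c\neq0$, this solution is $C^1$-smooth and unique up to translation, and $\Phi'>(0,0)$.
\end{thm}

\begin{proof}[Proof of Proposition \ref{prp:ex}]
The eigenvalues of $DG(0,0)$ are $-a$ and $-a-4d$.
The roots $(a,a)$, $(1,1)$ and $(V,U)$ lie outside $[0,U]\times[0,V]$, because $U<a<V$.
By Proposition \ref{prp:eq}(iii), Theorem \ref{thm:cgw} applies and yields the lower front.
If $c\ne0$, choose $\xi$ with $\Phi_v(\xi)=a$.
Since $f(a)=a$, we get $-c\Phi_v'(\xi)\le2d(U-a)<0$, so $c>0$.

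Since $g(1-u;1-a)=-g(u;a)$, the system \eqref{eq:wave} is invariant under the involution
\[
\big(a,\,c,\,\Phi_u(\xi),\,\Phi_v(\xi)\big)\mapsto\big(1-a,\,-c,\,1-\Phi_v(-\xi),\,1-\Phi_u(-\xi)\big).
\]
This preserves monotonicity and maps the unique stable root with $u<v$ to its counterpart for $1-a$.
It therefore exchanges lower and upper fronts, which proves the remaining statements.
\end{proof}

\subsection{Standing and travelling fronts}\label{sec:char}

In view of \eqref{eq:sym}, it suffices to study lower fronts.

\begin{lem}\label{lem:pin}
If $(a,d)\in\Obc$ and $d\le\frac18(1-a)^2$, then $\clow(a,d)=0$.
\end{lem}
\begin{proof}
For $b=\frac12(1+a)$ we have $g(b;a)=\frac14(1-a)^2b\ge2db$, so $f(b)\le0$.
Since $f\ge U>0$ on $[V,\infty)$, it follows that $b<V$.
If $c=\clow(a,d)>0$, we can choose $\xi$ with $\Phi_v(\xi)=b$.
Then \eqref{eq:wave} gives $-c\Phi_v'(\xi)\ge0$, which is impossible.
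\end{proof}

Let us write $\Phi_j=\Phi_u$ for even $j$ and $\Phi_j=\Phi_v$ for odd $j$.
If $\clow(a,d)=0$, then the \emph{standing sequence} $x_j=\Phi_j(j)$ satisfies
\begin{equation}\label{eq:stand}
x_{j-1}+x_{j+1}=2f(x_j),\qquad j\in\Wholes .
\end{equation}
Its even terms are non-decreasing with limits $0$ and $U$,
and its odd terms are non-decreasing with limits $0$ and $V$.

\begin{lem}\label{lem:slide}
Let $(a,d)\in\Tlow$ and $(\tilde a,d)\in\Obc$ with $\tilde a>a$. Then $(\tilde a,d)\in\Tlow$.
\end{lem}
\begin{proof}
Let $(c,\Phi)$ be the lower front at $(a,d)$,
and suppose that there is a standing sequence $(x_j)$ at $(\tilde a,d)$.
The segment between these two points lies in $\Obc$ by Proposition \ref{prp:eq}(i).
Item (iv) of that result shows that the limits $(\tilde U,\tilde V)$ of the sequence
satisfy $\tilde U<U$ and $\tilde V<V$.

We first claim that there is $0<\epsilon<\tilde V$ with
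\begin{equation}\label{eq:eps}
g(z-\epsilon;a)>g(z;\tilde a),\qquad 0\le z\le\tilde V .
\end{equation}
Note that $g(z;a)-g(z;\tilde a)=(\tilde a-a)z(1-z)$,
and pick $0<\eta<\tilde V$ so that $g(\cdot\,;a)$ is strictly decreasing on $(-\infty,\eta]$.
On $[0,\eta]$ the inequality \eqref{eq:eps} then holds for every $\epsilon>0$.
On $[\eta,\tilde V]$ it holds for $\epsilon=0$, and so for small $\epsilon>0$ by compactness.

The set $J=\{j:x_j>\epsilon\}$ is non-empty and bounded below.
For $j\in J$ we define $s_j$ by $\Phi_j(j+s_j)=x_j-\epsilon$.
These values stay at least $\epsilon$ below $\Phi_j(+\infty)$, so $j+s_j$ is bounded above.
Hence $s_j\to-\infty$ as $j\to\infty$, and $s=\max_{j\in J}s_j$ is attained at some $k\in J$.
We now have $\Phi_j(j+s)\ge x_j-\epsilon$ for all $j\in\Wholes$, with equality at $j=k$. Consequently,
\[
\begin{aligned}
-c\Phi_k'(k+s)&\ge d\,[x_{k-1}-2x_k+x_{k+1}]+g(x_k-\epsilon;a)\\
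&>d\,[x_{k-1}-2x_k+x_{k+1}]+g(x_k;\tilde a)=0 ,
\end{aligned}
\]
which contradicts $c>0$.
\end{proof}

The next result extracts from a standing sequence a system of non-strict inequalities in two unknowns.
This system can be passed to the boundary of $\Obc$.

\begin{lem}\label{lem:jump}
If $(a,d)\in\Obc\setminus\Tlow$, then there exist $u\in[0,U]$ and $v\in[0,\gamma_-]$ with
\begin{equation}\label{eq:jump}
2f(\gamma_+)-U\le u,\qquad 2f(u)-V\le v,\qquad f(v)\le u .
\end{equation}
\end{lem}
\begin{proof}
Take a standing sequence.
Since $0<\gamma_-<V$, there is a smallest odd $j$ with $x_j>\gamma_-$.
Put $u=x_{j-1}$ and $v=x_{j-2}$.
The minimum of $f$ on $[\gamma_-,\infty)$ is $f(\gamma_+)$,
so \eqref{eq:stand} at the sites $j$, $j-1$ and $j-2$ gives
\begin{gather*}
2f(\gamma_+)\le2f(x_j)=u+x_{j+1}\le u+U,\\
2f(u)=v+x_j\le v+V,\qquad\qquad 2f(v)=x_{j-3}+u\le2u .\qedhere
\end{gather*}
\end{proof}

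\begin{lem}\label{lem:crit}
Let $0<a<1$. Then $\Gamma(a)$ is well-defined and $\alpha<U$ on $[0,U]$.
If $\big(a,\dbc(a)\big)$ is a limit of points in $\Obc\setminus\Tlow$, then $\Gamma(a)\le0$.
\end{lem}
\begin{proof}
We set $d=\dbc(a)$.
Since $U<\gamma_-$, $f(0)=0$ and $f(U)=V>U$,
the increasing function $\alpha$ is defined and continuous on $[0,U]$ and takes values in $[0,U)$ there.
The function $\psi(u)=2f(u)-V-\alpha(u)$ has $\psi(0)=-V<0$ and $\psi(U)=V-\alpha(U)>0$.
It therefore has a largest zero $\ubot$ in $[0,U]$, and $\psi>0$ on $(\ubot,U]$.

Now apply Lemma \ref{lem:jump} along a sequence in $\Obc\setminus\Tlow$ that tends to $(a,d)$,
and extract a convergent subsequence of the pairs $(u,v)\in[0,1]^2$.
Since $f$, $U$, $V$ and $\gamma_\pm$ depend continuously on the parameters in $\Obc^*$,
the limit lies in $[0,U]\times[0,\gamma_-]$ and satisfies \eqref{eq:jump} at $(a,d)$.
The third inequality says $v\le\alpha(u)$.
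The second then gives $\psi(u)\le0$, so $u\le\ubot$.
The first now yields $\Gamma(a)\le0$.
\end{proof}

\subsection{Verification of $\Gamma>0$}\label{sec:ver}

\begin{lem}\label{lem:pos}
We have $\Gamma(a)>0$ for all $\frac12\le a<1$.
\end{lem}
\begin{proof}
At $d=\dbc(a)$ the middle zero $\sigma$ of $P$ is multiple.
The equations $P(\sigma)=P'(\sigma)=0$ give $2\sigma^3=q$, and $q\le0$ because $a\ge\frac12$.
Hence $\sigma\le0$, and Lemma \ref{lem:cubic} shows that
\[
0<B\le A,\qquad V-U=A+B,\qquad 2d=AB,\qquad 2df'(U)=A^2,\qquad 2df'(V)=B^2 .
\]
In addition, \eqref{eq:coord} and \eqref{eq:AB} give $3(m-U)=2A+B$ and $3(V-m)=A+2B$.
Since $2df$ is a monic cubic with inflection point $m$, its Taylor expansions at $V$ and $U$ are
\begin{align}
AB\,[U-f(V-k)]&=B^2k-(A+2B)k^2+k^3,\label{eq:TV}\\
AB\,[V-f(U-h)]&=A^2h+(2A+B)h^2+h^3.\label{eq:TU}
\end{align}

We use \eqref{eq:TV} with $k=V-\gamma_+$.
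As $m<\gamma_+<V$, we have $0<k<\frac13(A+2B)$ and hence
\[
AB\,[U-f(\gamma_+)]\le B^2k-\tfrac23(A+2B)k^2\le B^2k-2Bk^2\le\tfrac18B^3 .
\]
Suppose now that $\Gamma(a)\le0$. Then $h=U-\ubot$ satisfies
\[
0\le h\le2\,[U-f(\gamma_+)]\le\frac{B^2}{4A}\le\frac A4 ,
\]
so that \eqref{eq:TU} yields
\[
AB\,[V-f(\ubot)]\le\big(1+\tfrac34+\tfrac1{16}\big)A^2h\le2A^2h\le\tfrac12AB^2 .
\]
We conclude that $\alpha(\ubot)=2f(\ubot)-V\ge V-B>U$, which contradicts Lemma \ref{lem:crit}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \eqref{eq:sym}, the set $\Tup$ is the mirror image of $\Tlow$ in the line $a=\frac12$.
Items (i), (ii) and (iv) thus follow from Lemmata \ref{lem:pin}, \ref{lem:slide} and \ref{lem:crit} respectively.
Lemma \ref{lem:pos} gives the inequality in (v).
Applying (iv) at $a_*=\frac12$ and reflecting proves (iii).
Applying (iv) for $a_*\uparrow1$, where $\dbc(a_*)\to0$, and reflecting proves the remainder of (v).
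\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:conn}]
Fix $0<d<\frac1{24}$.
The horizontal slice of $\Obc$ at height $d$ is an interval
whose right endpoint $a_*\in(\frac12,1)$ has $\dbc(a_*)=d$.
By items (ii), (iv) and (v) of Theorem \ref{thm:main},
the corresponding slice of $\Tlow$ is an interval that contains an interior point of $\Tlow$.
It is therefore joined to all nearby slices by vertical segments in $\Tlow$.
Hence $\Tlow$ is connected, and so is its mirror image $\Tup$.
\end{proof}

\end{document}
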